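\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of simplicity for $q$-Gaussian $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Amrutam, Jekel, and Wasilewski on Dixmier averaging, simplicity, and uniqueness of the trace for $q$-Gaussian $\Cs$-algebras with $-1<q<1$ and at least two generators. We average over the unitary groups of two of the generators, and control the averages by a commutator identity that follows directly from the $q$-commutation relations.
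\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(-1,1)$. The $q$-commutation relations
\begin{equation}\label{eq: qCCR}
\ell_j^*\ell_k-q\,\ell_k\ell_j^*=\delta_{jk}1
\end{equation}
go back to Frisch and Bourret \cite{FB70}. By a theorem of Bo\.zejko and Speicher \cite{BS91}, they are satisfied by bounded operators, namely the creation operators on the $q$-Fock space associated with an orthonormal basis $(e_j)_{j=1}^d$. The operators $x_j=\ell_j+\ell_j^*$ form a \emph{$q$-Gaussian family}, and the vacuum state $\tau$ is a faithful trace on the $\Cs$-algebra that they generate (see \cite[\S4]{BS94} or \cite[\S2]{BKS97}). These are the only facts about $q$-Gaussians on which our proof depends. Throughout, generated $\Cs$-algebras are understood to contain the unit.

For $d=\infty$, simplicity of this algebra was proved in \cite{BKS97}. For $2\le d<\infty$, Ricard \cite{Ric05} showed that its weak closure is a factor, but simplicity for all $q$ was obtained only recently, by Amrutam, Jekel, and Wasilewski \cite{AJW26}. They start from the Lipschitz conjugate variables of Miyagawa and Speicher \cite{MS23}, derive a spectral gap using identities of Dabrowski \cite{Dab10} and Mai \cite{Mai17}, and pass from the $L^2$-norm to the operator norm by Bo\.zejko's rapid decay inequality \cite{Boz99}. Klisse and Pagliero \cite[\S6]{KP26} then proved the stronger statement that the inclusion of $\Cs(x_1,x_2)$ in the $q$-Gaussian algebra is completely selfless, as an application of their criterion for embedding reduced free products into ultrapowers. Kumar, Lu, and Wang \cite{KLW26} extended complete selflessness to $q$-Araki--Woods algebras; their averaging step again uses spectral gap and rapid decay.

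This paper derives the averaging theorem of \cite{AJW26} directly from \eqref{eq: qCCR}. The argument uses no conjugate variables, spectral gap, rapid decay, free products, or ultrapowers, and it makes no computation on the Fock space. Its analytic ingredients are the fundamental theorem of calculus, the Schwarz inequality, and a geometric series. It does not address selflessness, nor the two general criteria that serve as intermediate steps in \cite{AJW26}. We need two definitions to state the results.

\begin{definition}
A unital $\Cs$-algebra $A$ has the \emph{Dixmier averaging property} if, given $y\in A$ and $\varepsilon>0$, one can find a scalar $\lambda$ and finitely many unitaries $u_1,\dots,u_n\in A$ with
\begin{equation}\label{eq: Dixmier}
\norm{\frac1n\sum_{k=1}^n u_kyu_k^*-\lambda1}<\varepsilon.
\end{equation}
\end{definition}

\begin{definition}
Let $x$ be a self-adjoint element of a unital $\Cs$-algebra $B$. For $r>0$, the \emph{time average} along $x$ is the unital completely positive map
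\[
T_r^x\colon B\to B,\qquad T_r^x(y)=\frac1r\int_0^r e^{itx}ye^{-itx}\,dt.
\]
\end{definition}

The main step concerns a single generator. Here $b$ plays the role of any one of the other creation operators.

\begin{introtheorem}\label{thm: one generator}
Let $B$ be a unital $\Cs$-algebra, let $p,q\in(-1,1)$, and suppose that $\ell,b\in B$ satisfy
\[
\ell^*\ell-q\,\ell\ell^*=1,\qquad \ell^*b=p\,b\ell^*.
\]
Put $x=\ell+\ell^*$. Then $\lim_{r\to\infty}\norm{T_r^x(\ell^mby)}=0$ for all $m\ge0$ and $y\in B$.
\end{introtheorem}

The idea is easiest to see when $p=q=0$ and $m=0$. Then $c=1-\ell\ell^*$ is a projection, and its time averages tend to zero because $c=[x,\ell]$. Since $b=cb$, the Schwarz inequality gives the same conclusion for $by$. In general, the commutator $c=[x,\ell]$ need not be positive, but it turns out that $c^2$ is also a commutator with $x$, and the equation $b=cb$ can be replaced by a geometric series. Using a positive commutator to control a unitary group is a classical idea of Putnam \cite{Put67} and Kato \cite{Kat68}.

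Applying Theorem \ref{thm: one generator} first to $x_1$ and then to $x_2$, we can average every element of the algebra generated by the $\ell_j$, in any bounded representation of the relations. Averaging by conjugation to prove simplicity follows Powers \cite{Pow75}, and treating one generator at a time is the strategy of Ricard's factoriality proof \cite{Ric05}. It costs nothing to let $q$ depend on the indices.

\begin{introtheorem}\label{thm: averaging}
Let $2\le d\le\infty$ and $q_{jk}=q_{kj}\in(-1,1)$. Let $B$ be a unital $\Cs$-algebra generated by elements $(\ell_j)_{j=1}^d$ such that
\begin{equation}\label{eq: mixed}
\ell_j^*\ell_k-q_{jk}\,\ell_k\ell_j^*=\delta_{jk}1,
\end{equation}
and put $x_j=\ell_j+\ell_j^*$. Then for every $y\in B$ and $\varepsilon>0$, inequality \eqref{eq: Dixmier} holds for some $\lambda\in\C$ and some unitaries $u_1,\dots,u_n\in\Cs(x_1,x_2)$.
\end{introtheorem}

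The main theorem of \cite{AJW26} follows at once.

\begin{introtheorem}[{\cite[Theorem C]{AJW26}}]\label{thm: q-Gaussian}
For $-1<q<1$ and $2\le d\le\infty$, the $\Cs$-algebra $A$ of a $q$-Gaussian family $(x_j)_{j=1}^d$ has the Dixmier averaging property. Moreover, $\tau$ is its only tracial state, and $A$ is simple.
\end{introtheorem}

\begin{proof}[Proof of Theorem \ref{thm: q-Gaussian}]
Let $B$ be generated by the creation operators on the $q$-Fock space. Since $\Cs(x_1,x_2)\subseteq A\subseteq B$, Theorem \ref{thm: averaging} gives the Dixmier averaging property.

The rest is standard. By \eqref{eq: Dixmier}, every tracial state $\sigma$ on $A$ satisfies $|\sigma(y)-\lambda|<\varepsilon$. Hence $|\sigma(y)-\tau(y)|<2\varepsilon$ for all $\varepsilon>0$, and $\sigma=\tau$. It also follows that the average in \eqref{eq: Dixmier} is within $2\varepsilon$ of $\tau(y)1$. A closed ideal containing some $z\neq0$ therefore contains $\tau(z^*z)1$, which is invertible because $\tau$ is faithful.
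\end{proof}

\begin{remark}
The same proof covers the mixed $q$-Gaussian algebras with $\sup_{j,k}|q_{jk}|<1$, which are also discussed in \cite{AJW26}. Indeed, by \cite{BS94} their creation operators are bounded and satisfy \eqref{eq: mixed}, and the vacuum state is a faithful trace on the algebra generated by the $x_j$.
\end{remark}

We prove Theorem \ref{thm: one generator} in \S\ref{sec: one generator} and deduce Theorem \ref{thm: averaging} from it in \S\ref{sec: averaging}.

\section{Proof of Theorem \ref{thm: one generator} on time averages}\label{sec: one generator}

For a self-adjoint element $x$ of a unital $\Cs$-algebra $B$, let $N_x$ be the norm closure of $\{[x,y]:y\in B\}$. This is a linear subspace of $B$, and it is closed under adjoints because $[x,y]^*=-[x,y^*]$. The following standard lemma turns questions about time averages into questions about $N_x$. Its first part is the usual computation behind the mean ergodic theorem.

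\begin{lemma}\label{lem: ergodic}
Let $x\in B$ be self-adjoint.
\begin{enumerate}
\item[(i)] An element $y\in B$ lies in $N_x$ if and only if $\norm{T_r^x(y)}\to0$ as $r\to\infty$.
\item[(ii)] If $c\in B$ is self-adjoint and $c^2\in N_x$, then $cB\subseteq N_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrating the derivative of $t\mapsto e^{itx}ye^{-itx}$ gives, for every $y\in B$,
\begin{equation}\label{eq: FTC}
e^{irx}ye^{-irx}-y=ir\,T_r^x([x,y])=ir\,[x,T_r^x(y)].
\end{equation}
Thus $\norm{T_r^x([x,y])}\le2\norm{y}/r$. As the maps $T_r^x$ are contractions, they tend to zero pointwise on $N_x$. Conversely, \eqref{eq: FTC} shows that $e^{itx}ye^{-itx}-y\in N_x$ for all $t>0$, so $T_r^x(y)-y\in N_x$. If $T_r^x(y)\to0$, it follows that $y\in N_x$.

(ii) For $y\in B$, the Schwarz inequality for unital completely positive maps gives
\[
T_r^x(cy)\,T_r^x(cy)^*\le T_r^x(cyy^*c)\le\norm{y}^2\,T_r^x(c^2).
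\]
The claim now follows from (i).
\end{proof}

The remaining work is a short calculation with the commutation relations.

\begin{proof}[Proof of Theorem \ref{thm: one generator}]
By Lemma \ref{lem: ergodic}(i), we must show that $\ell^mby\in N_x$. Consider the self-adjoint element
\[
c=[x,\ell]=\ell^*\ell-\ell\ell^*.
\]
The relation $\ell^*\ell=1+q\ell\ell^*$ gives the familiar $q$-oscillator identities
\begin{equation}\label{eq: oscillator}
(1-q)\ell\ell^*=1-c,\qquad (1-q)\ell^*\ell=1-qc,\qquad c\ell=q\,\ell c,
\end{equation}
where the third follows from the first two by computing $(1-q)\ell\ell^*\ell$ in two ways. The third identity and its adjoint yield $[x,c]=(1-q)(\ell c-c\ell^*)$. Hence, by the Leibniz rule,
\begin{align}
[x,\ell^3]&=c\ell^2+\ell c\ell+\ell^2c=(1+q+q^2)\,\ell^2c,\label{eq: cube}\\
[x,c\ell]&=(1-q)(\ell c\ell-c\ell^*\ell)+c^2=q(1-q)\,\ell^2c-c+(1+q)\,c^2.\label{eq: square}
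\end{align}
We have $c\in N_x$ by definition, and $\ell^2c\in N_x$ by \eqref{eq: cube}. Since $q\neq-1$, equation \eqref{eq: square} shows that $c^2\in N_x$. Consequently,
\begin{equation}\label{eq: absorbing}
cB\subseteq N_x\qquad\text{and}\qquad \ell N_x\subseteq N_x.
\end{equation}
Indeed, the first inclusion is Lemma \ref{lem: ergodic}(ii), and it implies the second because $\ell[x,z]=[x,\ell z]-cz$ for all $z\in B$.

Next, \eqref{eq: oscillator} and the hypothesis on $b$ give
\[
b=cb+(1-q)\ell\ell^*b=cb+p(1-q)\,\ell b\ell^*.
\]
Iterating $n$ times and multiplying on the right by $y$, we obtain
\begin{equation}\label{eq: series}
by=\sum_{k=0}^{n-1}p^k(1-q)^k\,\ell^kcb(\ell^*)^ky\;+\;p^n(1-q)^n\,\ell^nb(\ell^*)^ny.
\end{equation}
The sum over $k$ lies in $N_x$ by \eqref{eq: absorbing}. To estimate the last term, note that \eqref{eq: oscillator} gives $(1-q)\ell^*\ell^n=(1-qc)\ell^{n-1}=\ell^{n-1}(1-q^nc)$. By induction, $(1-q)^n(\ell^*)^n\ell^n=\prod_{k=1}^n(1-q^kc)$, and so
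\[
(1-q)^n\norm{\ell^n}^2\le K:=\prod_{k=1}^\infty\bigl(1+|q|^k\norm{c}\bigr)<\infty.
\]
The last term in \eqref{eq: series} thus has norm at most $K|p|^n\norm{b}\norm{y}$, which tends to zero. Therefore $by\in N_x$, and $\ell^mby\in N_x$ by \eqref{eq: absorbing}.
\end{proof}

\section{Proof of Theorem \ref{thm: averaging} on Dixmier averaging}\label{sec: averaging}

Call a word in the generators and their adjoints \emph{normally ordered} if it has the form
\[
\ell_{j_1}\cdots\ell_{j_m}\,\ell_{k_1}^*\cdots\ell_{k_n}^*,\qquad m,n\ge0.
\]
As usual (see \cite{JSW95}), the relations \eqref{eq: mixed} let us move starred letters to the right without introducing new indices. Hence the normally ordered words span a dense subspace of $B$, and those involving no index other than $1$ span a dense subspace of $\Cs(\ell_1)$. We will see that averaging along $x_1$ moves any element of $B$ close to $\Cs(\ell_1)$, and averaging along $x_2$ moves any element of $\Cs(\ell_1)$ close to the scalars.

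\begin{proof}[Proof of Theorem \ref{thm: averaging}]
We claim that a normally ordered word $w$ containing an index other than $j$ lies in $N_{x_j}$. Since $w^*$ is also normally ordered and $N_{x_j}$ is closed under adjoints, we may assume that such an index occurs on an unstarred letter. Taking the leftmost one, we can write $w=\ell_j^m\ell_kw'$ with $m\ge0$, $k\neq j$, and $w'\in B$. The claim then follows from Lemma \ref{lem: ergodic}(i) and Theorem \ref{thm: one generator}, applied with $\ell=\ell_j$, $b=\ell_k$, $q=q_{jj}$, and $p=q_{jk}$. Taking $j=1$ and $j=2$, we get
\begin{equation}\label{eq: two inclusions}
B=\overline{\Cs(\ell_1)+N_{x_1}},\qquad \Cs(\ell_1)\subseteq\overline{\C1+N_{x_2}}.
\end{equation}

Now let $y\in B$ and $\varepsilon>0$. Choose $z\in\Cs(\ell_1)$ with $\dist(y-z,N_{x_1})<\varepsilon/2$. By Lemma \ref{lem: ergodic}(i) and contractivity, there is an $r>0$ such that
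\[
\norm{T_r^{x_1}(y)-T_r^{x_1}(z)}<\varepsilon/2.
\]
The element $z'=T_r^{x_1}(z)$ still belongs to $\Cs(\ell_1)$, because $x_1$ does. By \eqref{eq: two inclusions}, there is a $\lambda\in\C$ with $\dist(z'-\lambda1,N_{x_2})<\varepsilon/2$, and hence an $s>0$ with $\norm{T_s^{x_2}(z')-\lambda1}<\varepsilon/2$. Together these give
\[
\norm{T_s^{x_2}T_r^{x_1}(y)-\lambda1}<\varepsilon.
\]
Finally, $T_s^{x_2}T_r^{x_1}(y)$ is the mean over $[0,r]\times[0,s]$ of the norm-continuous function $u(t,t')\,y\,u(t,t')^*$, where $u(t,t')=e^{it'x_2}e^{itx_1}\in\Cs(x_1,x_2)$. A Riemann sum over a sufficiently fine uniform grid therefore satisfies \eqref{eq: Dixmier}.
\end{proof}

This completes the proof of Theorem \ref{thm: q-Gaussian}. We end by noting that, on the $q$-Gaussian algebra itself, the two averaging times can be chosen independently.

\begin{remark}
In the setting of Theorem \ref{thm: q-Gaussian}, we have
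\[
\lim_{r,s\to\infty}\norm{T_s^{x_2}T_r^{x_1}(y)-\tau(y)1}=0\qquad\text{for all }y\in A.
\]
To see this, recall from \cite[\S2]{BKS97} that the polynomials in the $x_j$ are spanned by $1$ and the Wick products $W(e_{j_1}\otimes\dots\otimes e_{j_n})$ with $n\ge1$. Such a product $W$ is a polynomial in $x_{j_1},\dots,x_{j_n}$ of trace zero. It is also a linear combination of normally ordered words whose indices are $j_1,\dots,j_n$ in some order. If one of these indices differs from $1$, then $W\in N_{x_1}$ by the claim in the preceding proof. Otherwise, $W$ is fixed by $T_r^{x_1}$ and lies in $N_{x_2}$. In both cases $T_s^{x_2}T_r^{x_1}(W)\to0$, and the assertion follows by density.
\end{remark}

\begin{thebibliography}{KLW26}

\bibitem[AJW26]{AJW26}
T.~Amrutam, D.~Jekel, and M.~Wasilewski, \emph{Simplicity of $q$-Gaussian $\Cs$-algebras}, preprint, arXiv:2606.10723, 2026.

\bibitem[Bo\.z99]{Boz99}
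M.~Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{2} (1999), 203--220.

\bibitem[BKS97]{BKS97}
M.~Bo\.zejko, B.~K\"ummerer, and R.~Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

\bibitem[BS91]{BS91}
M.~Bo\.zejko and R.~Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem[BS94]{BS94}
M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. \textbf{300} (1994), 97--120.

\bibitem[Dab10]{Dab10}
Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

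\bibitem[FB70]{FB70}
U.~Frisch and R.~Bourret, \emph{Parastochastics}, J. Math. Phys. \textbf{11} (1970), 364--390.

\bibitem[JSW95]{JSW95}
P.~E.~T. J{\o}rgensen, L.~M. Schmitt, and R.~F. Werner, \emph{Positive representations of general commutation relations allowing Wick ordering}, J. Funct. Anal. \textbf{134} (1995), 33--99.

\bibitem[Kat68]{Kat68}
T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem[KP26]{KP26}
M.~Klisse and M.~Pagliero, \emph{A new characterisation of selflessness}, preprint, arXiv:2610.32395, 2026.

\bibitem[KLW26]{KLW26}
M.~Kumar, X.-Q. Lu, and S.~Wang, \emph{Selflessness of $q$-Araki--Woods $\Cs$-algebras}, preprint, arXiv:2611.39154, 2026.

\bibitem[Mai17]{Mai17}
T.~Mai, \emph{On the analytic theory of non-commutative distributions in free probability}, Ph.D. thesis, Universit\"at des Saarlandes, 2017.

\bibitem[MS23]{MS23}
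A.~Miyagawa and R.~Speicher, \emph{A dual and conjugate system for $q$-Gaussians for all $q$}, Adv. Math. \textbf{413} (2023), 108834.

\bibitem[Pow75]{Pow75}
R.~T. Powers, \emph{Simplicity of the $\Cs$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem[Put67]{Put67}
C.~R. Putnam, \emph{Commutation properties of Hilbert space operators and related topics}, Springer-Verlag, 1967.

\bibitem[Ric05]{Ric05}
\'E.~Ricard, \emph{Factoriality of $q$-Gaussian von Neumann algebras}, Comm. Math. Phys. \textbf{257} (2005), 659--665.

\end{thebibliography}

\end{document}
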